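\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wO}{\widetilde{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Model-agnostic Fourier recovery has a dimension-free\\ resolution limit only in Euclidean geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how accurately the heavy hitters of an arbitrary $d$-dimensional distribution can be located from its Fourier coefficients in a symmetric convex set of frequencies, the \emph{aperture}. The classical Abbe--Rayleigh rule predicts that spikes can be located to within a constant multiple of the polar body of the aperture. We determine when this prediction survives in high dimension.
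\begin{itemize}
\item As a warm-up, we treat inverse-polynomial noise. For every aperture and every norm used to measure location error, the optimal bandlimit is given, up to logarithmic factors, by an absolutely summing norm. In this regime the classical rule always fails by a factor of nearly $\sqrt d$ or more.
\item Our main result concerns exact measurements. If the aperture has Banach--Mazur distance $\gamma$ from an ellipsoid, then the rule fails by a factor between $c\sqrt{\gamma/\log(2\gamma)}$ and $C\gamma$, where $c,C$ are absolute constants. So the resolution limit is dimension-free if and only if the aperture is within a constant factor of an ellipsoid. The upper estimate is tight for all $\ell_p$ balls, while some apertures beat it by a power of $\gamma$.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper studies how the geometry of a set of Fourier measurements controls what they reveal about an unknown high-dimensional distribution. We work in the model-agnostic setting of Chen, De, Huang, Nadimpalli, Servedio and Yang~\cite{CDHNSY}, where the distribution is arbitrary and the goal is to find its heavy hitters. That work analyzes one choice of frequencies and one metric. We allow every symmetric convex set of frequencies, and we relate the best possible resolution to classical invariants of normed spaces.

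\subsection{Background on resolution limits}

For a probability distribution $D$ on $\T^d=\R^d/\Z^d$ and $\ell\in\Z^d$, let $\widehat D(\ell)=\E_{x\sim D}[e^{2\pi i\ell\cdot x}]$. In one dimension, the coefficients with $|\ell|\le T$ resolve features at scale about $1/T$. This is made precise for separated point sources in~\cite{CF,Moitra}, and for planar imaging in~\cite{CM}. In any fixed dimension the corresponding rule is that the frequencies in a symmetric convex body $\Omega$ resolve features down to a constant multiple of the polar body $\Omega^\circ$. The constant may depend on the dimension.

Chen et al.~\cite{CDHNSY} showed that a useful guarantee is possible in high dimension with no sparsity or separation assumption. They say that $D_1,D_2$ have \emph{heavy hitter distance} at most $\eps$ at scale $\delta$ if
\begin{equation}\label{eq:HH}
D_1(\Ball(x,\tau))\le D_2(\Ball(x,\tau+\delta))+\eps
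\qquad\text{for all }x\in\T^d,\ 0\le\tau\le\delta,
\end{equation}
and the same holds with $D_1,D_2$ exchanged. For Euclidean balls and constant $\eps$, they prove that the coefficients with $\|\ell\|_1=O(\sqrt d/\delta)$ determine a distribution in this sense. They also give a nearly matching lower bound at $\delta=0.49$, for noise $2^{-\Theta(\sqrt d)}$.

\subsection{This work: Recovery through an \emph{arbitrary} aperture}

These results lead to the following question.
\begin{quote}
Which property of the measurements creates the dependence on $d$, and for which apertures does it disappear?
\end{quote}
The constructions in~\cite{CDHNSY} use the coordinate structure of the $\ell_1$ ball, through symmetric polynomials and mixtures of product distributions. A general convex body has no such structure. The main work in this paper is to find a substitute for it in every body that is far from an ellipsoid.

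\medskip\noindent\textbf{Related work.}
High-dimensional recovery of sparse, separated signals is studied in~\cite{HK,KKLZ}. Extremal problems for bandlimited functions have been solved in a number of cases when the spectrum is a Euclidean ball~\cite{HV,GIT}, and much less is known for general convex spectra; see the discussion in~\cite{GKM}. Our main theorem has a similar form to the result of Andoni, Krauthgamer and Razenshteyn~\cite{AKR} that a norm has efficient sketches exactly when it embeds well into $\ell_{1-\eps}$. Here the resource is bandwidth, and the target space is $\ell_2$.

\subsection{Our results}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

Let $X$ and $Y$ be two norms on $\R^d$. The aperture with bandlimit $T$ is $\{\ell\in\Z^d:\|\ell\|_{X^*}\le T\}$, where $X^*$ is the dual norm. Location error is measured in $Y$, and $\Ball_Y(x,\delta)$ denotes the image in $\T^d$ of the closed $Y$-ball of radius $\delta$ about $x$. Let $\lambda(Y)$ be the least $Y$-norm of a nonzero integer vector.

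\begin{definition}[Resolution constant]\label{def:rho}
The pair $(T,\kappa)$ \emph{resolves scale $\delta$} if any two distributions with $|\widehat D_1(\ell)-\widehat D_2(\ell)|\le\kappa$ for all $\|\ell\|_{X^*}\le T$ satisfy
\[
D_1(\{x\})\le D_2(\Ball_Y(x,\delta))+0.01\qquad\text{for all }x\in\T^d.
\]
The \emph{resolution constant} $\rho_\kappa(X,Y)$ is the infimum of $T\delta$ over all $T$ and all $0<\delta\le\lambda(Y)/4$ such that $(T,\kappa)$ resolves scale $\delta$. We abbreviate $\rho(X)=\rho_0(X,X)$.
\end{definition}

This asks only for the case $\tau=0$ of \eqref{eq:HH}, so our lower bounds also apply to the heavy hitter distance. They hold at every scale $\delta\le\lambda(Y)/4$. The upper bounds in Theorems~\ref{thm:noisy}, \ref{thm:main} and~\ref{thm:sym} hold at all sufficiently small scales, where the threshold may depend on the norms. All of our results are information-theoretic.

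The number $\rho(X)$ is the factor by which the Abbe--Rayleigh rule fails for the unit ball of $X^*$. The setting of~\cite{CDHNSY} is $X=\ell_\infty^d$ and $Y=\ell_2^d$.

\subsubsection{Noisy measurements}

The \emph{absolutely summing norm} $\pi_1(X,Y)$ is the least $K$ such that all finite sequences $(u_j)$ in $\R^d$ satisfy
\[
\sum_j\|u_j\|_Y\le K\sup_{\|\xi\|_{X^*}\le1}\sum_j|\xi\cdot u_j|.
\]

\begin{theorem}\label{thm:noisy}
For all norms $X,Y$ on $\R^d$ and all $0<\kappa\le10^{-3}$,
\[
\frac{\pi_1(X,Y)}{\log(1/\kappa)}\ \lesssim\ \rho_\kappa(X,Y)\ \lesssim\ \pi_1(X,Y)\log(2d).
\]
\end{theorem}

This determines the resolution up to logarithmic factors whenever $\kappa\ge1/\mathrm{poly}(d)$. Since $\pi_1(X,X)\ge\sqrt d$ for every norm~\cite{DJT}, no aperture obeys the classical rule in this regime.

\subsubsection{Exact measurements}

The lower bound above vanishes as $\kappa\to0$, and exact measurements are governed by a different invariant. Call a norm \emph{Euclidean} if it comes from an inner product. Let $\gamma(X,Y)$ be the least $\gamma$ for which some Euclidean norm $|\cdot|$ satisfies
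\[
\|x\|_Y\le|x|\le\gamma\|x\|_X\qquad\text{for all }x.
\]
Thus $\gamma(X):=\gamma(X,X)$ is the Banach--Mazur distance from $X$, or equivalently from $X^*$, to $\ell_2^d$. The following is our main result.

\begin{theorem}[Resolution and Euclidean distortion are polynomially equivalent]\label{thm:main}
For every $d$ and every norm $X$ on $\R^d$,
\[
\sqrt{\frac{\gamma(X)}{\log(2\gamma(X))}}\ \lesssim\ \rho(X)\ \lesssim\ \gamma(X).
\]
\end{theorem}

The dimension appears in neither inequality. Hence a family of apertures has bounded resolution constant if and only if its members are uniformly equivalent to ellipsoids.

Call a norm \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. For such norms we get a nearly exact answer, also when $X\ne Y$.

\begin{theorem}\label{thm:sym}
For all norms $X,Y$ we have $\rho_0(X,Y)\lesssim\gamma(X,Y)$. If $X,Y$ are symmetric, then $\rho_0(X,Y)\gtrsim\gamma(X,Y)/\log(2d)$. For all $1\le p,q\le\infty$,
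\[
\rho_0(\ell_p^d,\ell_q^d)\asymp\gamma(\ell_p^d,\ell_q^d)\asymp d^{\,(1/2-1/p)_++(1/q-1/2)_+}.
\]
\end{theorem}

The table gives the resolution constants of the usual apertures, omitting logarithmic factors in the last column.
\begin{center}
\begin{tabular}{llcc}
\toprule
Aperture & Location error & Exact data & Noise $1/\mathrm{poly}(d)$\\
\midrule
$\|\ell\|_1\le T$ & $\ell_2$ or $\ell_\infty$ & $\sqrt d$ & $d$\\
$\|\ell\|_2\le T$ & $\ell_2$ & $1$ & $\sqrt d$\\
$\|\ell\|_\infty\le T$ & $\ell_1$ & $\sqrt d$ & $\sqrt d$\\
$\|\ell\|_\infty\le T$ & $\ell_2$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

Theorem~\ref{thm:sym} might suggest that $\rho(X)$ and $\gamma(X)$ always agree up to logarithms. They do not, so some polynomial gap in Theorem~\ref{thm:main} is unavoidable.

\begin{theorem}\label{thm:sep}
For all large $d$ there is a norm $X$ on $\R^d$ with $\rho(X)\le d^{15/40+o(1)}$ and $\gamma(X)\ge d^{17/40-o(1)}$.
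\end{theorem}

The best exponent of $\gamma(X)$ in the lower bound of Theorem~\ref{thm:main} therefore lies between $1/2$ and $15/17$. We do not determine it.

\subsection{Techniques}

By duality, resolving spikes amounts to having a bounded bandlimited \emph{bump function} $f$ that is close to $1$ at the origin and small away from it.

\subsubsection{The positive result}

If $g$ is an even bandlimited function on the line, then $g(|x|)$ has the same bandwidth in every dimension. This fact underlies the work of Holt and Vaaler~\cite{HV}. We apply it to an ellipsoid inscribed in the aperture.

\subsubsection{The negative result}

Suppose that $X$ has a bump of bandwidth $R$. We draw two opposing conclusions about random sums.
\begin{enumerate}
\item \emph{Some random sums are short.} Suppose that a symmetric random vector of length about $1$ has the same covariance as a random vector of length $\eta\ll1$. Then adding it barely changes the average of $f$. It follows that a sum of $N$ copies has length $O(R\eta\sqrt N+RN^{1/4})$.
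\item \emph{Well-spread random sums are long.} Include each of $n$ unit vectors with probability $p$ and a random sign, and let $F(p)$ be the average of $f$ at their sum. Then $F$ drops by a constant between $p=0$ and $p=1/n$. By Markov's polynomial inequality, $|F|$ must reach $e^{\Omega(\sqrt n)}$ at some complex $p$ of bounded modulus. If the vectors are well spread and $n$ is large compared with $R^4$, this forces their random signed sum to have length $\Omega(\sqrt n/R)$.
\end{enumerate}
A separation argument supplies the hypothesis of the first statement with $\eta=1/\gamma(X)$. We take only $\eta^{-4}$ samples, which removes all dependence on $d$. A greedy selection in their span then produces the well-spread vectors needed in the second statement.

The second step builds on the symmetrization arguments for approximate degree~\cite{NS,Paturi}, with complex growth taking the place of degree. Related uses of complex analysis appear in~\cite{BEK} and in population recovery~\cite{PSW,DOS}.

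\subsection{Connections with Banach space theory}

Smooth bump functions are known to constrain the geometry of a Banach space. A bump with Lipschitz derivative forces type $2$~\cite{FWZ}, and a space is isomorphic to a Hilbert space if both it and its dual have $C^2$ bumps~\cite{Meshkov}. Deville~\cite{Deville} gave a structure theorem for spaces with $C^\infty$ bumps. Smoothness of the space alone does not force it to be Hilbertian, as $\exp(-\sum_jx_j^4)$ on $\ell_4$ shows. Our proof shows that a \emph{bandlimited} bump does (Corollary~\ref{cor:banach}). That qualitative statement is close to Deville's theory and may also be derivable from it. Theorem~\ref{thm:main} gives a polynomial estimate.

Our two estimates on random sums play the roles of type and cotype in Kwapie\'n's theorem~\cite{Kwapien}. The greedy selection is of Dvoretzky--Rogers type, as in the theory of weak cotype~\cite{MP}.

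\subsection{Organization}

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:noisy} treats noisy measurements, with one construction deferred to Appendix~\ref{app:noisy}. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds of Theorems~\ref{thm:main} and~\ref{thm:sym}. Appendix~\ref{app:sep} proves Theorem~\ref{thm:sep}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bandlimited functions}

The \emph{spectrum} of $f(x)=\int e^{i\xi\cdot x}\,d\nu(\xi)$ is the support of $\nu$. If an entire function $g$ of exponential type $R$ satisfies $|g|\le1$ on $\R$, then $|g(z)|\le e^{R|\Im z|}$, and Bernstein's inequality gives $|g^{(k)}|\le R^k$ on $\R$; see~\cite{Boas}. We apply these facts along lines in $\R^d$.

\begin{definition}\label{def:bump}
An \emph{$R$-bump} for $(X,Y)$ is a function $f:\R^d\to[0,1]$ such that
\begin{itemize}
\item[(i)] $f$ extends to an entire function with $|f(x+iy)|\le e^{R\|y\|_X}$; and
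\item[(ii)] $f(0)\ge0.99$, and $f(x)\le0.01$ whenever $1\le\|x\|_Y\le3$.
\end{itemize}
\end{definition}

For an $R$-bump $f$ and any $v\in\R^d$, we have
\begin{equation}\label{eq:bern}
|\partial_v^kf|\le(R\|v\|_X)^k
\qquad\text{and}\qquad
0.98\,\|v\|_Y\le R\|v\|_X.
\end{equation}
The second inequality follows from the first by comparing $f(0)$ with $f(v/\|v\|_Y)$.

\begin{lemma}[From recovery to bumps]\label{lem:dual}
If $(T,\kappa)$ resolves a scale $\delta\le\lambda(Y)/4$, then $(X,Y)$ has an $R$-bump with $R=2\pi T\delta$. This bump is a finite sum $\sum_\xi c_\xi e^{i\xi\cdot x}$ over $\|\xi\|_{X^*}\le R$, and $\sum_\xi|c_\xi|\le2/\kappa$ if $0<\kappa\le1$.
\end{lemma}

\begin{proof}
Put $\eps=0.01$ and $B=\Ball_Y(0,\delta)$. For a pair of distributions let $G=D_1(\{0\})-D_2(B)$ and $\Delta_\ell=\widehat D_1(\ell)-\widehat D_2(\ell)$, where $\ell$ ranges over the nonzero frequencies in the aperture. On the real vector space of arrays with $y_{-\ell}=\overline{y_\ell}$, define
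\[
V(y)=\sup\{G:\ \|\Delta-y\|_\infty\le\kappa\}.
\]
This function is concave and bounded on its domain, which is convex and symmetric about $0$. It therefore has a supergradient $a$ at $0$, with $a_{-\ell}=\overline{a_\ell}$. Since $V(0)\le\eps$, we get $V(y)\le\eps+\sum_\ell a_\ell y_\ell$. Minimizing the right side over $\|y-\Delta\|_\infty\le\kappa$ shows that every pair of distributions satisfies
\[
G\le\eps+\E_{D_1}P-\E_{D_2}P-\kappa\sum_\ell|a_\ell|,
\qquad\text{where }P(x)=\sum_\ell a_\ell e^{2\pi i\ell\cdot x}.
\]
Taking both distributions to be the point mass at $0$ gives $\kappa\sum|a_\ell|\le\eps$. Taking arbitrary point masses gives $\one_{\{0\}}\le P+c\le\one_B+\eps$, where $c=\sup(\one_{\{0\}}-P)$.

Set $f(x)=(P(\delta x)+c)/(1+\eps)$. Then $0\le f\le1$ and $f(0)\ge0.99$. If $1<\|x\|_Y<3$, then $\delta x$ has $Y$-distance more than $\delta$ from $\Z^d$, so $f(x)\le\eps$. Continuity gives this on the closed annulus. Finally, the constant coefficient of $f$ lies in $[0,1]$, so $\sum|c_\xi|\le1+\eps/\kappa$.
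\end{proof}

In the other direction we use the following consequence of Poisson summation.

\begin{fact}[Periodization]\label{fact:per}
Let $f$ be a Schwartz function with spectrum in $\{\|\xi\|_{X^*}\le R\}$. Then $P_\delta(x)=\sum_{n\in\Z^d}f((x+n)/\delta)$ is a trigonometric polynomial with frequencies $\|\ell\|_{X^*}\le R/(2\pi\delta)$. Its coefficients are nonnegative if $f$ is positive definite. As $\delta\to0$, the difference $P_\delta(x)-f(x/\delta)$ tends to $0$ uniformly on $[-\frac12,\frac12]^d$.
\end{fact}

We also need a standard extension of Markov's polynomial inequality.

\begin{lemma}\label{lem:markov}
Let $k\ge1$, and let $F$ be entire and real on $\R$. If $|F|\le1$ on $[0,L]$ and $|F(z)|\le e^k$ for $|z|\le4L$, then $|F'|\lesssim k^2/L$ on $[0,L]$.
\end{lemma}

\begin{proof}
Expand $F(L(1+w)/2)=\sum_jc_jT_j(w)$ in Chebyshev polynomials. The bound $e^k$ holds on the Bernstein ellipse with parameter $e$, so $|c_j|\le2e^{k-j}$. On $[-1,1]$ we have $|T_j|\le1$ and $|T_j'|\le j^2$. Hence the terms with $j>\lceil k\rceil$ contribute at most $2$ to the value and $O(k^2)$ to the derivative. The remaining terms form a polynomial of degree at most $\lceil k\rceil$ bounded by $3$. By Markov's inequality its derivative is at most $3\lceil k\rceil^2$ in absolute value.
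\end{proof}

\subsection{Random sums in normed spaces}

Throughout, $r_1,r_2,\dots$ are independent uniform signs and $g_1,g_2,\dots$ are independent standard Gaussians. The following facts hold in any norm. The first three are in~\cite{LT}, and the last is~\cite[Theorem 6.10]{BLM}.

\begin{fact}\label{fact:prob}\leavevmode
\begin{itemize}
\item[(a)] Adding an independent mean-zero vector does not decrease the expected norm. If $|c_j|\le1$, then $\E\|\sum c_jr_ju_j\|\le\E\|\sum r_ju_j\|\lesssim\E\|\sum g_ju_j\|$. A centered Gaussian vector $G$ satisfies $\E\|G\|^4\lesssim(\E\|G\|)^4$.
\item[(b)] (Hoffmann-J\o rgensen.) A sum $S$ of independent symmetric vectors $W_i$ satisfies
\[
\Pr[\|S\|>3a]\le4\Pr[\|S\|>a]^2+\Pr[\max_i\|W_i\|>a].
\]
\item[(c)] (Symmetrization and contraction.) If $U_1,\dots,U_N$ are i.i.d.\ with $\|U_i\|\le1$, then, with suprema over the dual unit ball,
\[
\E\sup_\xi\sum_i(\xi\cdot U_i)^2\le N\sup_\xi\E(\xi\cdot U_1)^2+8\,\E\Big\|\sum_ir_iU_i\Big\|.
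\]
\item[(d)] (Convex concentration.) Let $y\in[-2,2]^n$ have independent coordinates, and let $H$ be convex and $\sigma$-Lipschitz for the $\ell_2$ norm. Then $\Pr[H(y)>\E H(y)+4\sigma t]\le e^{-t^2/2}$ for all $t>0$.
\end{itemize}
\end{fact}

\section{Recovery from noisy measurements}\label{sec:noisy}

In this section we prove Theorem~\ref{thm:noisy}. Write $\pi_1=\pi_1(X,Y)$.

\subsection{Upper bound}

The following lemma is proved in Appendix~\ref{app:noisy}.

\begin{lemma}\label{lem:pd}
There is a real positive definite function $\varphi$ with $\varphi(0)=1$, with $|\varphi(x)|\le0.01$ for $\|x\|_Y\ge1$, and with spectrum in $\{\|\xi\|_{X^*}\le C\pi_1\log(2d)\}$.
\end{lemma}

Let $\chi\ge0$ be a positive definite Schwartz function with $\chi(0)=1$ and spectrum in $\{\|\xi\|_{X^*}\le\pi_1\}$. Apply Fact~\ref{fact:per} to $\varphi^2\chi$. For small $\delta$ we obtain a trigonometric polynomial $P$ with bandlimit $T\lesssim\pi_1\log(2d)/\delta$ and
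\[
\one_{\{0\}}\le P\le\one_{\Ball_Y(0,\delta)}+0.001.
\]
Its coefficients are nonnegative and sum to $P(0)\le2$. Integrating a translate of $P$ against $D_1$ and $D_2$ gives $D_1(\{x\})\le D_2(\Ball_Y(x,\delta))+0.001+2\kappa$. So $(T,\kappa)$ resolves scale $\delta$. \qed

\subsection{Lower bound}

Let $f=\sum c_\xi e^{i\xi\cdot x}$ be the $R$-bump from Lemma~\ref{lem:dual}, and put $q=\log(2/\kappa)$. Choose nonzero vectors $u_j$ with $\sum\|u_j\|_Y=1$ and $\sum|\xi\cdot u_j|\le2\|\xi\|_{X^*}/\pi_1$ for all $\xi$. Let $U$ equal $u_j/\|u_j\|_Y$ with probability $\|u_j\|_Y$, multiplied by a random sign. On the spectrum of $f$,
\[
0\le m(\xi):=\E[1-\cos(\xi\cdot U)]\le\E|\xi\cdot U|\le\eta:=2R/\pi_1.
\]
Let $F(s)$ be the expectation of $f$ at the sum of a $\mathrm{Poisson}(s)$ number of independent copies of $U$. Then $F(s)=\sum_\xi c_\xi e^{-sm(\xi)}$. Thus $0\le F\le1$ on $[0,\infty)$, and $|F(z)|\le e^{q+\eta|z|}$ for complex $z$. Also $F(0)\ge0.99$, while the event of exactly one summand gives $F(1)\le1-0.99/e<0.64$.

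If $\eta\le q$, Lemma~\ref{lem:markov} with $L=q/\eta\ge1$ and $k=5q$ gives $q\eta\gtrsim1$. This is also true if $\eta>q$. Hence $R\gtrsim\pi_1/q$. \qed

\section{A dimension-free upper bound for exact measurements}\label{sec:upper}

For ellipsoidal apertures we obtain the full guarantee \eqref{eq:HH}.

\begin{theorem}\label{thm:euclid}
Let $|\cdot|$ be a Euclidean norm on $\R^d$ with dual norm $|\cdot|_*$, and let $0<\eps<1/2$. For all sufficiently small $\delta$ the following holds. If $\widehat D_1(\ell)=\widehat D_2(\ell)$ whenever $|\ell|_*\le C\log(1/\eps)/\delta$, then \eqref{eq:HH} holds for the balls of $|\cdot|$.
\end{theorem}

\begin{proof}
Fix an even, nonnegative, positive definite Schwartz function $\psi$ on $\R$ with compact spectrum and $\psi(0)=1$. We have $\sup_{|t|\ge1/2}\psi(t)<1$ and $\int\psi^k\gtrsim k^{-1/2}$. So for some $k\lesssim\log(1/\eps)$, the density $K=\psi^k/\int\psi^k$ has mass at most $\eps/3$ outside $[-\frac12,\frac12]$. For $0\le a\le1$ put
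\[
h_a=\one_{[-a-1/2,\,a+1/2]}*K.
\]
This is an even Schwartz function with values in $[0,1]$ and exponential type $R\lesssim\log(1/\eps)$. It is at least $1-\eps/3$ on $[-a,a]$ and at most $\eps/3$ outside $(-a-1,a+1)$.

Work in coordinates that are orthonormal for $|\cdot|$. Since $h_a$ is even, the Schwartz function $f_a(x)=h_a(|x|)$ has the entire extension $h_a(\sqrt w)$, where $w=\sum_jz_j^2$. For $z=x+iy$,
\[
(\Im\sqrt w)^2=\frac{|w|-\Re w}{2}\le\frac{(|x|^2+|y|^2)-(|x|^2-|y|^2)}{2}=|y|^2.
\]
Therefore $|f_a(x+iy)|\le e^{R|y|}$. By the Paley--Wiener theorem, $f_a$ has spectrum in $\{|\xi|_*\le R\}$.

Apply Fact~\ref{fact:per} with $a=\tau/\delta$. Since $0\le f_a\le f_1$, the periodization error tends to zero uniformly in $a$. For small $\delta$ we get a trigonometric polynomial $P$ within the bandlimit such that
\[
\one_{\Ball(0,\tau)}-\eps/3\le P\le\one_{\Ball(0,\tau+\delta)}+2\eps/3.
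\]
Every translate of $P$ has the same expectation under $D_1$ and $D_2$, which gives \eqref{eq:HH}.
\end{proof}

Now suppose that $\|x\|_Y\le|x|\le\gamma\|x\|_X$ for all $x$. Then $\|\ell\|_{X^*}\le\gamma|\ell|_*$, and each $|\cdot|$-ball is contained in the $Y$-ball of the same radius. So $\rho_0(X,Y)\lesssim\gamma(X,Y)$, which is the upper bound in Theorems~\ref{thm:main} and~\ref{thm:sym}.

\section{A lower bound for every aperture}\label{sec:lower}

By Lemma~\ref{lem:dual}, the lower bound in Theorem~\ref{thm:main} is a consequence of the following theorem.

\begin{theorem}\label{thm:bump}
If $(X,X)$ has an $R$-bump, then $\gamma(X)\lesssim R^2\log(2\gamma(X))$.
\end{theorem}

We first prove the two estimates on random sums. We state them for a pair of norms, as needed in Section~\ref{sec:sym}.

\subsection{Short random sums}

\begin{lemma}\label{lem:short}
Suppose that $(X,Y)$ has an $R$-bump. Let $M=\sum_jv_jv_j^\top$ with $\sum_j\|v_j\|_X^2\le\eta^2$. Let $W$ be a symmetric random vector with covariance $M$ and finite fourth moment, and let $S=W_1+\dots+W_N$ be a sum of independent copies of $W$. Then
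\[
\E\|S\|_Y\lesssim R\Big(\eta\sqrt N+\big(N\,\E\|W\|_X^4\big)^{1/4}\Big).
\]
In particular, a centered Gaussian vector $G$ with covariance $M$ satisfies $\E\|G\|_Y\lesssim R\eta$.
\end{lemma}

\begin{proof}
Let $f$ be the bump. In the Taylor expansion of $\E f(x+W/a)$, the first and third order terms vanish by symmetry. The second order term is $\sum_j\partial_{v_j}^2f(x)/(2a^2)$. By \eqref{eq:bern},
\[
|\E f(x+W/a)-f(x)|\le\frac{R^2\eta^2}{2a^2}+\frac{R^4\,\E\|W\|_X^4}{24a^4}
\qquad\text{for every }x.
\]
Put $a_0=10R\big(\eta\sqrt N+(N\,\E\|W\|_X^4)^{1/4}\big)$, and let $a\ge a_0$. Adding the $W_i$ one at a time gives $\E f(S/a)\ge0.98$, and hence
\begin{equation}\label{eq:annulus}
\Pr[a\le\|S\|_Y\le3a]\le0.021.
\end{equation}

The bump may be large beyond the annulus, so we must still rule out that $S$ is very long. Let $h(a)=\Pr[\|S\|_Y>a]$ and $W^*=\max_i\|W_i\|_Y$. By \eqref{eq:bern},
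\[
\E(W^*)^4\le N(R/0.98)^4\,\E\|W\|_X^4\le0.001\,a_0^4.
\]
Together with \eqref{eq:annulus} and Fact~\ref{fact:prob}(b), this gives
\[
h(a)\le0.021+h(3a)\le0.025+4h(a)^2\qquad\text{for all }a\ge a_0.
\]
So for each such $a$, either $h(a)<0.03$ or $h(a)>0.22$. In the second case \eqref{eq:annulus} gives $h(3a)>0.19$, and hence $h(3a)>0.22$. Iterating contradicts the fact that $h$ tends to zero. Therefore $h(a)<0.03$ for all $a\ge a_0$. Using Fact~\ref{fact:prob}(b) again,
\[
\E\|S\|_Y=3\int_0^\infty h(3a)\,da\le3a_0+0.36\,\E\|S\|_Y+3\,\E W^*.
\]
Since $\E W^*\le a_0$, the first claim follows. For the second, take $W=G$, divide by $\sqrt N$, and let $N\to\infty$.
\end{proof}

\subsection{Long random sums}

\begin{lemma}\label{lem:long}
Suppose that $(X,Y)$ has an $R$-bump, and let $\|u_1\|_Y=\dots=\|u_n\|_Y=1$. Put
\[
s=\E\Big\|\sum_jr_ju_j\Big\|_X,\qquad
\sigma=\max_{\|c\|_2\le1}\Big\|\sum_jc_ju_j\Big\|_X,\qquad
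s_{\max}=\max_{\|c\|_\infty\le1}\Big\|\sum_jc_ju_j\Big\|_X.
\]
Then $\sqrt n\lesssim Rs+R^2\sigma^2$, and also $\sqrt n\lesssim Rs_{\max}$.
\end{lemma}

\begin{proof}
By \eqref{eq:bern} we have $Rs_{\max}\ge Rs\ge R\|u_1\|_X\ge0.98$, so we may assume $n\ge3$. Let $b_1,\dots,b_n$ be independent, each equal to $0$ with probability $1-p$ and to a uniform sign otherwise. For the bump $f$, define the polynomial
\[
F(p)=\E f\Big(\sum_jb_ju_j\Big).
\]
It takes values in $[0,1]$ on $[0,1]$, and $F(0)\ge0.99$. At $p=1/n$, exactly one $b_j$ is nonzero with probability at least $1/e$, so $F(1/n)<0.64$.

We next represent $F(p)$ as an expectation for \emph{complex} $p$ with $|p|\le3/2$. Let $z=2e^{i\theta}$, where $\theta\in[0,2\pi)$ has density
\[
\frac1{2\pi}\Big(1+2\Re\sum_{m\ge1}p\,4^{-m}e^{-2im\theta}\Big).
\]
This is nonnegative because $2|p|/3\le1$. The odd moments of $z$ are zero, and $\E z^{2m}=p$ for all $m\ge1$. Comparing power series, every entire function $\phi$ satisfies
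\[
\E\phi(z)=(1-p)\phi(0)+\tfrac p2\big(\phi(1)+\phi(-1)\big).
\]
Applying this in each variable gives $F(p)=\E f(\sum_jz_ju_j)$ for independent copies $z_j$ of $z$. With $y_j=\Im z_j$ and $H(y)=\|\sum_jy_ju_j\|_X$, we conclude that
\[
|F(p)|\le\E e^{RH(y)}.
\]

The $y_j$ are independent, have mean zero, and lie in $[-2,2]$. By convexity, replacing them by $2r_j$ can only increase $\E H$, so $\E H(y)\le2s$. Since $H$ is convex and $\sigma$-Lipschitz, integrating the tail bound in Fact~\ref{fact:prob}(d) gives
\[
|F(p)|\le\exp\big(2Rs+C(1+R^2\sigma^2)\big).
\]
Since $H\le2s_{\max}$, we also have $|F(p)|\le\exp(2Rs_{\max})$.

Apply Lemma~\ref{lem:markov} with $L=3/8$ and with $k$ equal to either exponent. It gives $0.35\le F(0)-F(1/n)\lesssim k^2/n$, which proves both claims.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bump}}

Write $\|\cdot\|$ for $\|\cdot\|_X$ and put $\eta=1/\gamma(X)\le1$. By \eqref{eq:bern} we have $R\ge0.98$. We may assume $R\eta\le1$, since otherwise $\gamma(X)<R\lesssim R^2$.

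\paragraph{Step 1: A witness to the distance from Euclidean space.}
We claim that there are a finitely supported random vector $U$ with $\|U\|=1$, and vectors $v_j$, such that
\begin{equation}\label{eq:witness}
\E UU^\top\preceq M:=\sum_jv_jv_j^\top
\qquad\text{and}\qquad
\sum_j\|v_j\|^2\le\eta^2.
\end{equation}
This is a form of the criterion of Lindenstrauss and Pe\l czy\'nski~\cite{LP}, and we recall the proof. Let $\mathcal P$ be the cone of positive semidefinite matrices. If the claim fails, then the compact convex set $\mathrm{conv}\{uu^\top:\|u\|=1\}$ is disjoint from the closed convex set $\eta^2\,\mathrm{conv}\{vv^\top:\|v\|\le1\}-\mathcal P$. A strictly separating functional is given by a matrix $Q\in\mathcal P$ with
\[
\min_{\|u\|=1}u^\top Qu>\eta^2\max_{\|v\|\le1}v^\top Qv.
\]
The Euclidean norm defined by $Q$ then shows that $\gamma(X)<1/\eta$, a contradiction.

\paragraph{Step 2: Sampling.}
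Let $Z$ be a centered Gaussian vector with covariance $M-\E UU^\top$. By the Gaussian case of Lemma~\ref{lem:short} and Fact~\ref{fact:prob}(a), we have $\E\|Z\|^4\lesssim(R\eta)^4\le1$. Take $g_1,U,Z$ independent. Then $W=g_1U+Z$ is symmetric, has covariance $M$, and satisfies $\E\|W\|^4\lesssim1$.

Let $N=\lceil\eta^{-4}\rceil$, and let $U_1,\dots,U_N$ be independent copies of $U$. Apply Lemma~\ref{lem:short} to $W$, and discard the copies of $Z$ using Fact~\ref{fact:prob}(a). This gives
\[
\E\Big\|\sum_{i=1}^Ng_iU_i\Big\|\lesssim R\big(\eta\sqrt N+N^{1/4}\big)\lesssim R/\eta.
\]
By \eqref{eq:witness}, $\E(\xi\cdot U)^2\le\eta^2$ for every $\xi$ in the dual unit ball. So Fact~\ref{fact:prob}(a,c) gives
\[
\E\sup_\xi\sum_{i=1}^N(\xi\cdot U_i)^2\lesssim N\eta^2+R/\eta\lesssim\eta^{-2}.
\]
Fix an outcome of the $U_i$ for which both bounds hold, with the constants tripled. The linear map $A:\ell_2^N\to X$ defined by $Ae_i=U_i$ then satisfies
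\begin{equation}\label{eq:A}
\|Ae_i\|=1\ \text{ for all }i,\qquad
\E\|Ag\|\lesssim R/\eta,\qquad
\|A\|\lesssim1/\eta,
\end{equation}
where $g$ is a standard Gaussian vector in $\R^N$.

\paragraph{Step 3: Selecting well-spread vectors.}
Choose an orthonormal basis $\theta_1,\dots,\theta_N$ of $\ell_2^N$ greedily, so that $\theta_k$ maximizes $\|A\theta\|$ among unit vectors orthogonal to $\theta_1,\dots,\theta_{k-1}$. The numbers $a_k=\|A\theta_k\|$ are nonincreasing, and $A$ has norm $a_k$ on the span of $\theta_k,\dots,\theta_N$. Let
\[
\beta=\max_k\sqrt k\,a_k,
\]
and let $m$ attain the maximum. For $m/2<j\le m$ we have $a_m\le a_j\le\beta/\sqrt j\le\sqrt2\,a_m$.

We apply Lemma~\ref{lem:long} to the $\lceil m/2\rceil$ unit vectors $u_j=A\theta_j/a_j$ with $m/2<j\le m$. On the span of these $\theta_j$, the map $A$ has norm at most $\sqrt2\,a_m$, so $\sigma\le\sqrt2$. Fact~\ref{fact:prob}(a) and the rotation invariance of $g$ give $s\lesssim\E\|Ag\|/a_m$. Therefore
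\[
\sqrt m\lesssim\frac{R\,\E\|Ag\|}{a_m}+R^2.
\]
Multiplying by $a_m\le\|A\|$ and using \eqref{eq:A}, we obtain
\begin{equation}\label{eq:beta}
\beta\lesssim R\,\E\|Ag\|+R^2\|A\|\lesssim R^2/\eta.
\end{equation}

\paragraph{Step 4: Summing over dyadic blocks.}
Let $\Pi_t$ be the orthogonal projection onto the span of the $\theta_j$ with $2^t\le j<2^{t+1}$. For each $i$,
\[
1=\|Ae_i\|\le\sum_{0\le t\le\log_2N}a_{2^t}\|\Pi_te_i\|_2.
\]
Take the $\ell_2$ norm of both sides over $i$. Since $\sum_i\|\Pi_te_i\|_2^2=\operatorname{rank}\Pi_t\le2^t$, we get
\[
\eta^{-2}\le\sqrt N\le\sum_t2^{t/2}a_{2^t}\le\beta\,(1+\log_2N).
\]
By \eqref{eq:beta}, this gives $1/\eta\lesssim R^2\log(2/\eta)$, which proves Theorem~\ref{thm:bump}. \qed

\begin{corollary}\label{cor:banach}
A real Banach space is isomorphic to a Hilbert space if and only if, for some $R$, it carries a function whose restriction to every finite-dimensional subspace $X$ is an $R$-bump for $(X,X)$.
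\end{corollary}

\begin{proof}
Given such a function, Theorem~\ref{thm:bump} bounds $\gamma(X)$ uniformly over finite-dimensional subspaces. A space with this property is isomorphic to a Hilbert space~\cite{LP}. Conversely, if $|\cdot|$ is a Hilbert norm with $\|x\|\le|x|\le C\|x\|$, take the function $h_0(|x|)$ from Section~\ref{sec:upper} with $\eps=0.01$.
\end{proof}

\subsection{Symmetric norms: Proof of Theorem~\ref{thm:sym}}\label{sec:sym}

The upper bound was proved in Section~\ref{sec:upper}. Let $X,Y$ be symmetric, and suppose that $(X,Y)$ has an $R$-bump. Write $\phi_X(k)=\|e_1+\dots+e_k\|_X$, define $\phi_Y$ similarly, and put
\[
\alpha=\max_k\frac{\sqrt k}{\phi_X(k)},\qquad
\beta=\max_j\frac{\phi_Y(j)}{\sqrt j}.
\]
We first show that $R\gtrsim\alpha\beta$. Let $k$ and $j$ attain the two maxima.
\begin{itemize}
\item Suppose $j\le k$. Take $\lfloor k/j\rfloor$ disjoint blocks of $j$ coordinates, and divide their indicator vectors by $\phi_Y(j)$. These vectors have $s_{\max}\le\phi_X(k)/\phi_Y(j)$. Lemma~\ref{lem:long} gives $\sqrt{k/j}\lesssim R\,\phi_X(k)/\phi_Y(j)$.
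\item Suppose $j>k$. Let $G$ be a standard Gaussian vector on the first $j$ coordinates. By symmetry and Jensen's inequality, $\E\|G\|_Y\gtrsim\phi_Y(j)$. The covariance of $G$ is $(j/k)\,\E VV^\top$, where $V$ has random signs on a random $k$-subset of those coordinates and is zero elsewhere. Lemma~\ref{lem:short} gives $\phi_Y(j)\lesssim R\sqrt{j/k}\,\phi_X(k)$.
\end{itemize}
In both cases $R\gtrsim\alpha\beta$, so $\rho_0(X,Y)\gtrsim\alpha\beta$ by Lemma~\ref{lem:dual}.

Now let $x_1^*\ge x_2^*\ge\cdots$ be the absolute values of the coordinates of $x$. We have $x_i^*\le\|x\|_X/\phi_X(i)\le\alpha\|x\|_X/\sqrt i$, so $\|x\|_2\lesssim\alpha\sqrt{\log(2d)}\,\|x\|_X$. Splitting into dyadic blocks and using Cauchy--Schwarz,
\[
\|x\|_Y\le\beta\sum_t2^{t/2}x^*_{2^t}\lesssim\beta\sqrt{\log(2d)}\,\|x\|_2.
\]
Hence $\gamma(X,Y)\lesssim\alpha\beta\log(2d)$. For $X=\ell_p^d$ and $Y=\ell_q^d$ we have $\alpha=d^{(1/2-1/p)_+}$ and $\beta=d^{(1/q-1/2)_+}$, and H\"older's inequality gives $\gamma(X,Y)\le\alpha\beta$. \qed

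\appendix

\section{A positive definite bump function}\label{app:noisy}

We prove Lemma~\ref{lem:pd} using truncated Cauchy frequencies, in the spirit of~\cite{Indyk,RR}. Pietsch's domination theorem~\cite[Theorem 2.12]{DJT} gives a probability measure $\mu$ on the unit ball of $X^*$ such that
\[
\|x\|_Y\le\pi_1\,\mathcal N(x),\qquad\text{where }\mathcal N(x)=\int|\xi\cdot x|\,d\mu(\xi).
\]
Let $b_1,\dots,b_d$ be an Auerbach basis for the norm $\mathcal N$. That is, $\mathcal N(b_i)=1$, and the coordinates of any $x$ in this basis are at most $\mathcal N(x)$ in absolute value. Put $w(\xi)=2+\sum_i|\xi\cdot b_i|$. Then $\int w\,d\mu=d+2$ and $|\xi\cdot x|\le w(\xi)\,\mathcal N(x)$. Define
\[
\Psi(x)=\int\!\!\int_{1/w(\xi)}^1\big(1-\cos(t\,\xi\cdot x)\big)\frac{dt}{t^2}\,d\mu(\xi).
\]

We claim that $\Psi(x)\gtrsim1$ when $\mathcal N(x)\ge1$. For $a\ge0$ and $u>0$,
\[
\int_u^{2u}(1-\cos at)\frac{dt}{t^2}\gtrsim\frac{\min(1,a^2u^2)}{u}.
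\]
Take $a=|\xi\cdot x|$, and let $u$ be the point of $[1/w(\xi),1/2]$ closest to $1/a$. This shows that the inner integral defining $\Psi$ is $\gtrsim\min(a^2,a,w(\xi))$. This lower bound is nondecreasing in $a$, so it suffices to integrate it when $\mathcal N(x)=1$. In that case $a\le w(\xi)$, and $\min(a^2,a)\ge a-1/4$ has $\mu$-average at least $3/4$. The claim follows.

For a large constant $K$, take a Poisson process of pairs $(\xi,t)$ with intensity $Kt^{-2}\,dt\,d\mu(\xi)$ on $\{1/w(\xi)\le t\le1\}$. Let $\zeta$ be the sum of the vectors $t\xi$ with independent random signs. Then $\E\cos(\zeta\cdot x)=e^{-K\Psi(x)}$, which is at most $0.001$ when $\mathcal N(x)\ge1$. By Jensen's inequality,
\[
\E\|\zeta\|_{X^*}\le K\int\log w\,d\mu\le K\log(d+2).
\]
Let $\zeta'$ be $\zeta$ conditioned on $\|\zeta\|_{X^*}\le1000K\log(d+2)$, an event of probability at least $0.999$. If $\|x\|_Y\ge1$, then $\mathcal N(\pi_1x)\ge1$. So $\varphi(x)=\E\cos(\pi_1\,\zeta'\cdot x)$ has the required properties. \qed

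\section{An aperture that beats the ellipsoid bound}\label{app:sep}

We prove Theorem~\ref{thm:sep}. We build a bump function for $\ell_4^d$ that varies slowly in random directions, and then remove its high frequencies in $9d$ such directions at once. The notation $\wO$ hides powers of $\log d$.

\subsection{A filtering lemma}

For a trigonometric polynomial $h$, let $\Phi_h(y)=\log\sup_x|h(x+iy)|$. The one-variable growth bound from Section~\ref{sec:prelim} gives
\begin{equation}\label{eq:PL}
\Phi_h(y+y')\le\Phi_h(y)+\max_{\xi\in\operatorname{spec}h}|\xi\cdot y'|.
\end{equation}

\begin{lemma}\label{lem:filter}
Let $h$ be a real trigonometric polynomial, let $w_1,\dots,w_N\in\R^d$, and let $B>0$. There is a real trigonometric polynomial $h'$ with spectrum in $\operatorname{spec}h\cap\{\xi:\max_j|\xi\cdot w_j|\le B+1\}$ such that, for all $x,y$,
\[
|(h-h')(x+iy)|\le\sum_{0\ne b\in\{0,\pm1\}^N}(Ce^{-B})^{\|b\|_1}\exp\Phi_h\Big(y+\sum_jb_jw_j\Big).
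\]
\end{lemma}

\begin{proof}
Fix a smooth real function $\omega$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Obtain $h'$ by multiplying the coefficient of $h$ at $\xi$ by
\[
\prod_j\big(1-\omega(\xi\cdot w_j-B)-\omega(-\xi\cdot w_j-B)\big).
\]
The function $\omega_0(s)=e^{-s}\omega(s)$ is Schwartz, and $\omega(s-B)=e^{-B}e^s\omega_0(s-B)$. The multiplier $e^{\pm\xi\cdot w_j}$ acts as translation by $\mp iw_j$. The multiplier $\omega_0(\pm\xi\cdot w_j-B)$ acts as convolution along $w_j$ with a measure of total variation at most $C$. Expanding the product gives the estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}

\paragraph{Step 1: A bump with slow complex growth.}
Let $A=4\cosh^4 2$, and let $M$ be a power of two in $[C_1\sqrt d,2C_1\sqrt d]$, where $C_1$ is a large constant. Define a polynomial $q$ of degree $\wO(\sqrt d)$ by
\[
q(Ad\sin^2\alpha)=\prod_{j=0}^{\log_2M}\left(\frac{\sin(2^{-j}M\alpha)}{2^{-j}M\sin\alpha}\right)^{2^{j+1}}.
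\]
Then $q(0)=1$, and $0\le q\le1$ on $[0,Ad]$. For positive integers $m$,
\[
\left|\frac{\sin m\alpha}{m\sin\alpha}\right|\le e^{m|\Im\alpha|}\min\Big(1,\frac1{m|\sin\alpha|}\Big).
\]
Given a complex number $u$ with $|u|\le Ad/4$, take $\alpha=\arcsin\sqrt{u/(Ad)}$, so that $|\Im\alpha|\lesssim|\Im\sqrt u|/\sqrt d$. Put $v=M|\sin\alpha|$. If $v\ge2$, the index $j$ with $v/4<2^j\le v/2$ contributes a factor $(2^j/v)^{2^{j+1}}\le2^{-v/2}$. So for large $C_1$,
\begin{equation}\label{eq:q}
\log|q(u)|\le1-100|u|^{1/2}+O(\log d)\,|\Im\sqrt u|.
\end{equation}

Let $h_0(x)=q(\sum_a\sin^4x_a)$. Its frequencies lie in $2\Z^d$ and satisfy $\|\xi\|_1=\wO(\sqrt d)$. We claim that, for some $K=O(\log^3d)$,
\begin{equation}\label{eq:h0}
\Phi_{h_0}(y)\le1+K\|y\|_4^2\qquad\text{when }\|y\|_\infty\le2.
\end{equation}
Put $u=\sum_a\sin^4(x_a+iy_a)$ and $u_0=\sum_a\sin^4x_a$. Then $|u|\le Ad/4$, and H\"older's inequality gives
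\[
|u-u_0|\lesssim u_0^{3/4}\|y\|_4+\|y\|_4^4.
\]
Suppose first that $u_0^{1/4}>C_2\|y\|_4\log d$ for a large constant $C_2$. Then $|u|\ge u_0/2$, and $|\Im\sqrt u|\le|u-u_0|/\sqrt{u_0}\lesssim\sqrt{u_0}/(C_2\log d)$. So the right side of \eqref{eq:q} is at most $1$. Otherwise $|u|^{1/2}\lesssim\|y\|_4^2\log^2d$, and \eqref{eq:q} again gives \eqref{eq:h0}.

\paragraph{Step 2: Filtering along the coordinates.}
Apply Lemma~\ref{lem:filter} to $h_0$ with the vectors $e_1,\dots,e_d$ and $B=2K+2\log d$, and call the result $h_1$. Since $\|y+b\|_4^2\le2\|y\|_4^2+2\|b\|_1$, for $\|y\|_\infty\le1$ and large $d$ we get
\[
|(h_0-h_1)(x+iy)|\le e^{1+2K\|y\|_4^2}\big((1+2Cd^{-2})^d-1\big)\le0.001\,e^{2K\|y\|_4^2}.
\]
The frequencies of $h_1$ satisfy $\|\xi\|_\infty=\wO(1)$ and $\|\xi\|_1=\wO(\sqrt d)$. Hence $\|\xi\|_2=\wO(d^{1/4})$, and $\|\xi\|_{4/3}\le R:=d^{3/8}\log^{C_3}d$ for some constant $C_3$. For all $y$ we now have
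\begin{equation}\label{eq:h1}
\Phi_{h_1}(y)\le\wO(1)\cdot\Big(1+\min\big\{\|y\|_4^4,\ d^{1/4}\|y\|_2\big\}\Big).
\end{equation}
The second bound in the minimum is immediate from \eqref{eq:PL}. For the first, use \eqref{eq:PL} to remove the coordinates with $|y_a|>1$, at cost $\wO(\sum_{|y_a|>1}|y_a|)\le\wO(\|y\|_4^4)$. The remaining vector is covered by \eqref{eq:h0} and the bound on $h_0-h_1$.

\paragraph{Step 3: Filtering along random directions.}
Let $t=d^{1/20}$, and let $w_1,\dots,w_{9d}$ be independent centered Gaussian vectors with covariance $(t^2/d)I$. With high probability,
\[
t^2I\preceq\sum_jw_jw_j^\top\preceq25t^2I
\qquad\text{and}\qquad
\max_j\|w_j\|_\infty=\wO(t/\sqrt d),
\]
by the standard bounds on singular values and entries of Gaussian matrices. Gaussian concentration and a union bound over at most $(18d)^s$ choices also give, simultaneously for all $b\in\{0,\pm1\}^{9d}$ with $s=\|b\|_1\ge1$,
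\[
\Big\|\sum_jb_jw_j\Big\|_4\lesssim t\sqrt{s/d}\,\big(d^{1/4}+\sqrt{s\log d}\big).
\]
Fix such vectors, and let $y=\sum_jb_jw_j$.
\begin{itemize}
\item If $s\le t^2\sqrt d$, then $\|y\|_4^4=\wO(t^4s^2/d+t^4s^4/d^2)\le\wO(s\,t^{10}/\sqrt d)=\wO(s)$.
\item If $s>t^2\sqrt d$, then $d^{1/4}\|y\|_2\le5d^{1/4}t\sqrt s\le5s$.
\end{itemize}
So \eqref{eq:h1} gives $\Phi_{h_1}(y)\le\wO(s)$ in both cases. Lemma~\ref{lem:filter}, with a suitable $B'=\wO(1)$, now gives a trigonometric polynomial $h_2$ with $|h_2-h_0|\le0.002$ on $\R^d$ and spectrum in
\[
\Omega=\big\{\xi:\ \|\xi\|_{4/3}\le R,\ \max_j|\xi\cdot w_j|\le B'+1\big\}.
\]

\paragraph{Step 4: The norm.}
Let $X$ be the norm whose dual unit ball is $\Omega/R$. Since $R\max_j\|w_j\|_\infty=o(1)$, this ball contains every $e_a$. Therefore
\[
\|x\|_\infty\le\|x\|_X\le\|x\|_4,\qquad\lambda(X)=1,\qquad\|w_j\|_X\le(B'+1)/R.
\]

Put $\delta=1/(2\pi)$ and $P(x)=h_2(\pi x)$. This is a trigonometric polynomial on $\T^d$ with frequencies $\|\ell\|_{X^*}\le R/2$. If $x\in[-\frac12,\frac12]^d$ lies outside $\Ball_X(0,\delta)$, then $\sum_a\sin^4(\pi x_a)\ge16\|x\|_4^4\ge\pi^{-4}$, so $h_0(\pi x)\le0.001$ by \eqref{eq:q}. Hence
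\[
\one_{\{0\}}-0.002\le P\le\one_{\Ball_X(0,\delta)}+0.003.
\]
It follows that $(R/2,0)$ resolves scale $\delta$, and so $\rho(X)\le R=d^{15/40+o(1)}$.

Finally, suppose that $\|x\|_X^2\le x^\top Qx\le\gamma^2\|x\|_X^2$ for all $x$. Since $\|e_a\|_X=1$, we have $\operatorname{tr}Q\ge d$. Thus
\[
t^2d\le t^2\operatorname{tr}Q\le\sum_jw_j^\top Qw_j\le9d\,\gamma^2(B'+1)^2/R^2.
\]
This gives $\gamma(X)\ge tR/\wO(1)\ge d^{17/40-o(1)}$. \qed

\end{document}
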